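\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{obs}[theorem]{Observation}{\itshape}{\normalfont}
\spnewtheorem{quest}[theorem]{Question}{\itshape}{\normalfont}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ecc}{\mathrm{ecc}}

\title{Diametral pairs in partial cubes:\\ on a question of Fukuda and Handa}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is even if every vertex has exactly one vertex at distance equal to the diameter. A question of Fukuda and Handa from 1993 amounts to asking whether every even partial cube is antipodal. This was known for diameter at most $6$ and for median graphs. We prove it, in every diameter and rank, for tope graphs of complexes of oriented matroids. In fact, such a complex is an oriented matroid if and only if the matrix recording the farthest topes from each tope is invertible.

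We do not settle the question for arbitrary partial cubes. We show that it is equivalent to a version in which coordinates may count negatively, and we prove this version for complexes of oriented matroids as well. Finally, we construct vertex-transitive partial cubes in which every vertex has exactly two diametral vertices.
\end{abstract}

\section{Introduction}
This paper studies when the uniqueness of farthest vertices forces a partial cube to be centrally symmetric. We make two contributions. We prove that it does so for tope graphs of complexes of oriented matroids, and we give a construction showing that, outside this class, the uniqueness assumption leaves very little room for weakening.

All graphs are finite and connected. A \emph{partial cube} is an isometric subgraph of a hypercube, and the least dimension of such a hypercube is its \emph{isometric dimension}. Two vertices of a graph are \emph{diametral} if their distance is the diameter. A graph is \emph{even}~\cite{GV86}, or \emph{diametrical}~\cite{Mul80}, if every vertex $u$ has exactly one diametral vertex $\bar u$. An even graph is \emph{harmonic} if $u\mapsto\bar u$ is an automorphism. A graph is \emph{antipodal} if for every vertex $u$ there is a vertex $v$ such that every vertex lies on a shortest $(u,v)$-path. Antipodal graphs are even and harmonic.

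In their work on tope graphs of oriented matroids, Fukuda and Handa~\cite{FH93} asked whether every even partial cube is harmonic. Harmonic partial cubes are antipodal by a theorem of Polat~\cite{Pol19}, so their question takes the following form.

\begin{quest}[Fukuda and Handa]\label{q:FH}
Is every even partial cube antipodal?
\end{quest}

Mulder~\cite{Mul80} had shown that the only even median graphs are the hypercubes. Klav\v{z}ar and Kov\v{s}e~\cite{KK09} gave a positive answer for isometric dimension at most $6$, and Polat~\cite{Pol21} extended it to diameter at most $6$. A related problem from~\cite{KK09} was recently solved by Huang, Xie and Xu~\cite{HXX26}, who showed that a partial cube whose opposite semicubes are isomorphic need not be antipodal.

\medskip
Complexes of oriented matroids (COMs) were introduced by Bandelt, Chepoi and Knauer~\cite{BCK18}. Their tope graphs are partial cubes. They include median graphs, graphs of lopsided (or ample) sets, linear extension graphs of posets, region graphs of hyperplane arrangements in convex sets, and tope graphs of affine oriented matroids. Oriented matroids are exactly the COMs whose tope graph is antipodal, see~\cite{KM20}. Our main result replaces antipodality by a much weaker condition. Write $\ecc(u)=\max_v d(u,v)$, and define the \emph{farthest-vertex matrix} $F$ of a graph by $F(u,v)=1$ if $d(u,v)=\ecc(u)$ and $F(u,v)=0$ otherwise.

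\begin{theorem}\label{thm:main}
For a simple COM $\cL$ with tope graph $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $\cL$ is an oriented matroid,
\item[(ii)] $G$ is antipodal,
\item[(iii)] $G$ is even,
\item[(iv)] the farthest-vertex matrix of $G$ is invertible over some field.
\end{itemize}
\end{theorem}

The proof compares two descriptions of the inverse of the matrix $(q^{d(u,v)})$. In an even graph, its dominant entries for large $q$ sit at the diametral pairs. In a COM, its entries vanish unless $u$ and $v$ lie in a common face. Hence some face contains a diametral pair, and such a face has to be the whole complex.

\medskip
The paper is organized as follows. Section~\ref{sec:com} collects the necessary facts on sign vectors and COMs. In Section~\ref{sec:inverse} we prove the vanishing statement for the inverse, and in Section~\ref{sec:even} we deduce Theorem~\ref{thm:main} and apply it to arrangements, lopsided sets and posets.

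Section~\ref{sec:desargues} turns to general partial cubes. By substituting the Desargues graph for some coordinates, we show that Question~\ref{q:FH} is equivalent to a question on signed distances. The same construction shows that $(iv)$ does not imply $(ii)$ for partial cubes, and it yields the vertex-transitive examples. In Section~\ref{sec:signed} we answer the signed question for COMs. Question~\ref{q:FH} remains open for arbitrary partial cubes, and we return to it in Section~\ref{sec:conclusions}.

\section{Partial cubes and complexes of oriented matroids}\label{sec:com}
Let $E$ be a finite set. For sign vectors $X,Y\in\{+,-,0\}^E$ put
\[
z(X)=\{e\mid X_e=0\}\quad\text{and}\quad S(X,Y)=\{e\mid X_e=-Y_e\neq0\}.
\]
The \emph{composition} $X\circ Y$ agrees with $Y$ on $z(X)$ and with $X$ elsewhere. We write $X\leq Y$ if $X_e\in\{0,Y_e\}$ for all $e$. For $A\subseteq E$, we obtain $X^A$ from $X$ by reversing the signs in $A$, and we abbreviate $X^{\{e\}}$ to $X^e$.

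A non-empty set $T\subseteq\{+,-\}^E$ is \emph{isometric} if for all distinct $u,v\in T$ there is an $e\in S(u,v)$ with $u^e\in T$. We call $e$ the \emph{label} of the edge $\{u,u^e\}$. We identify a partial cube with an isometric set on which no coordinate is constant. Thus $d(u,v)=|S(u,v)|$, and a shortest $(u,v)$-path uses each label of $S(u,v)$ once and no other label. This gives:

\begin{obs}\label{obs:antipodal}
A partial cube $T$ is antipodal if and only if $-u\in T$ for all $u\in T$.
\end{obs}

A \emph{COM} is a non-empty set $\cL\subseteq\{+,-,0\}^E$ of \emph{covectors} satisfying
\begin{description}
\item[(FS)] $X\circ(-Y)\in\cL$ for all $X,Y\in\cL$,
\item[(SE)] for all $X,Y\in\cL$ and $e\in S(X,Y)$ there is a $W\in\cL$ with $W_e=0$ that agrees with $X\circ Y$ outside $S(X,Y)$.
\end{description}
Since $X\circ Y=X\circ(-(X\circ(-Y)))$, a COM is closed under composition. It is an \emph{oriented matroid} if it contains the zero vector $\zero$. It is \emph{simple} if, for all $e\in E$ and all $f\neq e$, both $X_e$ and $X_eX_f$ take all three values as $X$ ranges over $\cL$. The \emph{topes} of a simple COM are its covectors without zeros. The only external result that our main proofs use is the following.

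\begin{theorem}[\cite{BCK18}]\label{thm:bck}
The set $T$ of topes of a simple COM is isometric, and no coordinate is constant on $T$.
\end{theorem}

This partial cube is the \emph{tope graph}. The \emph{face} of a covector $X$ is the set $T_X=\{u\in T\mid X\leq u\}$. It is \emph{proper} if $X\neq\zero$. The axioms and simplicity are preserved when all covectors are restricted to a subset of $E$, and composing with $X$ does not change the coordinates in $z(X)$. Hence we have:

\begin{obs}\label{obs:face}
Let $X$ be a covector of a simple COM.
\begin{itemize}
\item[(i)] Restriction to $z(X)$ identifies $T_X$ with the tope set of a simple COM on $z(X)$.
\item[(ii)] For $w\in T$ and $v\in T_X$ we have $X\circ w\in T_X$, and $S(w,v)$ is the disjoint union of $S(w,X\circ w)$ and $S(X\circ w,v)$.
\end{itemize}
\end{obs}

\section{The inverse of the Varchenko matrix}\label{sec:inverse}
Let $\cL$ be a simple COM on $E\neq\emptyset$ with tope set $T$. Take a variable $x_e$ for every $e\in E$ and write $x^A=\prod_{e\in A}x_e$. The \emph{Varchenko matrix} is the $T\times T$ matrix $V$ with entries $V(u,v)=x^{S(u,v)}$. We denote its adjugate by $V^*$, so that $V^*V=\det(V)I$ and the entries of $V^*$ are polynomials with integer coefficients. The aim of this section is the following statement.

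\begin{proposition}\label{prop:local}
Let $u,v$ be topes that do not lie in a common proper face.
\begin{itemize}
\item[(i)] If $\zero\notin\cL$, then $V^*(u,v)=0$.
\item[(ii)] If $\zero\in\cL$, then $V^*(u,v)=\gamma\,x^E\,V^*(u,-v)$ for some integer $\gamma$.
\end{itemize}
\end{proposition}

The determinant of $V$ was factored by Varchenko~\cite{Var93} for hyperplane arrangements, by Hochst\"attler and Welker~\cite{HW19} for oriented matroids, and by Hochst\"attler, Keip and Knauer~\cite{HKK22} for COMs. For affine oriented matroids the inverse can be described by an intersection form, see Lam~\cite[Section~9]{Lam24}, and we claim no novelty for the proposition in that setting. We derive it directly from the COM axioms. Our use of Observation~\ref{obs:face}$(ii)$ is in the spirit of Leinster's inclusion--exclusion formula for the magnitude of a graph~\cite{Lei19}.

Put $\cL^*=\cL\setminus\{\zero\}$. For $Y\in\cL^*$ and $S\subseteq E$ define
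\begin{align*}
\Delta(Y)&=\{A\subseteq E\mid A\subseteq z(X)\text{ for some }X\in\cL^*\text{ with }X\leq Y\},\\
\chi(Y,S)&=\sum_{A\subseteq S,\ A\in\Delta(Y)}(-1)^{|A|}.
\end{align*}
For $A\in\Delta(Y)$ let $Y\langle A\rangle$ be the composition of all $X\in\cL^*$ with $X\leq Y$ and $A\subseteq z(X)$. It is the largest of these covectors. Therefore, for all $X\in\cL^*$,
\begin{equation}\label{eq:largest}
X\leq Y\text{ and }A\subseteq z(X)\quad\Longleftrightarrow\quad X\leq Y\langle A\rangle.
\end{equation}

The next lemma is a combinatorial counterpart of the fact that the part of a polyhedron visible from an outside point has Euler characteristic $1$.

\begin{lemma}\label{lem:euler}
Let $Y,Z\in\cL^*$ satisfy $z(Y)\subseteq z(Z)$ and $S(Y,Z)\neq\emptyset$. If $\zero\in\cL$, assume in addition that $Y_g=Z_g\neq0$ for some $g\in E$. Then $\chi(Y,S(Y,Z))=0$.
\end{lemma}
\begin{proof}
We use induction on the size of $S=S(Y,Z)$. Call a covector \emph{intermediate} if it agrees with $Y$ outside $S$ and has a zero in $S$. Since $Y\circ Z=Y$, intermediate covectors exist by (SE). Choose an intermediate $W$ for which $S'=S(Y,W)$ is as large as possible, and put $B=S\setminus S'$. Then $B\neq\emptyset$. Also $W\in\cL^*$, because either $\zero\notin\cL$ or $W_g=Y_g\neq0$. We establish two properties of $B$.

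First, $W$ vanishes on $B$. Otherwise $W_f=Y_f$ for some $f\in B$, so $f\in S(W,Z)$. Note that $S(W,Z)\subseteq S$. By (SE) there is a covector $W'$ with $W'_f=0$ that agrees with $W\circ Z$ outside $S(W,Z)$. So $W'$ agrees with $Y$ outside $S$, and with $Z$ both on $S'$ and on the non-empty set $S\cap z(W)$. This contradicts the choice of $W$.

Second, if a covector $X\leq Y$ vanishes at some $e\in B$, then it vanishes on all of $B$. Indeed, $W\circ(-X)$ agrees with $Y$ outside $S$ and vanishes at $e$, so it is intermediate. If $X_f\neq0$ for some $f\in B$, then $S(Y,W\circ(-X))$ contains $S'\cup\{f\}$, which again contradicts the choice of $W$.

By the second property, for $A\subseteq S'$ and $\emptyset\neq C\subseteq B$ we have $A\cup C\in\Delta(Y)$ if and only if $A\cup B\in\Delta(Y)$. The signs $(-1)^{|C|}$ of the non-empty subsets of $B$ sum to $-1$, so
\begin{equation}\label{eq:split}
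\chi(Y,S)=\chi(Y,S')-\sum_{A\subseteq S',\ A\cup B\in\Delta(Y)}(-1)^{|A|}.
\end{equation}
If $S'=\emptyset$, then $W\leq Y$ shows that $B\in\Delta(Y)$, and \eqref{eq:split} equals $1-1=0$. So let $S'\neq\emptyset$. The induction hypothesis applies to $Y$ and $W$ and gives $\chi(Y,S')=0$. If $B\notin\Delta(Y)$, then the remaining sum is empty and we are done. Otherwise put $Y'=Y\langle B\rangle$. By~\eqref{eq:largest} the remaining sum is $\chi(Y',S')$.

If $Y'$ vanishes at some $h\in S'$, then adding or removing $h$ preserves membership in $\Delta(Y')$, and so $\chi(Y',S')=0$. If $Y'$ has no zero in $S'$, then $Y'\circ W\leq Y$, and $Y'\circ W$ vanishes on $B$. By~\eqref{eq:largest} we get $Y'\circ W=Y'$, that is, $z(Y')\subseteq z(W)$. Moreover $S(Y',W)=S'$. When $\zero\in\cL$ we have $g\notin z(W)$, and hence $Y'_g=Y_g=W_g\neq0$. So the induction hypothesis applies to $Y'$ and $W$, and $\chi(Y',S')=0$.\qed
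\end{proof}

\begin{proof}[of Proposition~\ref{prop:local}]
Define integers $c_X$ for $X\in\cL^*$ recursively by requiring
\begin{equation}\label{eq:mobius}
\sum_{X\in\cL^*,\ X\leq Y}c_X=1\qquad\text{for all }Y\in\cL^*.
\end{equation}
Let $V_X$ be the principal submatrix of $V$ indexed by $T_X$. It is invertible over the field of rational functions, since it becomes the identity when all variables are set to $0$. Extend $V_X^{-1}$ by zeros to a $T\times T$ matrix $N_X$, and put $N=\sum_{X\in\cL^*}c_XN_X$. By the assumption on $u$ and $v$ we have $N(u,v)=0$.

Let $w\in T$ and $S=S(w,v)$. By Observation~\ref{obs:face}$(ii)$, the restriction of row $w$ of $V$ to $T_X$ is $V(w,X\circ w)$ times row $X\circ w$ of $V_X$. Hence $(VN_X)(w,v)$ equals $V(w,v)$ if $v=X\circ w$, and $0$ otherwise. Now $v=X\circ w$ holds exactly when $X\leq v$ and $S\cap z(X)=\emptyset$. With $X$ ranging over $\cL^*$, we obtain
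\begin{align*}
(VN)(w,v)&=V(w,v)\sum_{X\leq v}c_X\sum_{A\subseteq S\cap z(X)}(-1)^{|A|}\\
&=V(w,v)\sum_{A\subseteq S,\ A\in\Delta(v)}(-1)^{|A|}\sum_{X\leq v\langle A\rangle}c_X
\;=\;V(w,v)\,\chi(v,S),
\end{align*}
using \eqref{eq:largest} and \eqref{eq:mobius}. For $w=v$ this is $1$. For $w\neq v$ it is $0$ by Lemma~\ref{lem:euler}, unless $\zero\in\cL$ and $w=-v$, in which case it is $x^E\chi(v,E)$. Both statements now follow from
\[
\sum_{w\in T}V^*(u,w)\,(VN)(w,v)=\det(V)\,N(u,v)=0,
\]
with $\gamma=-\chi(v,E)$.\qed
\end{proof}

\section{Even tope graphs}\label{sec:even}
We can now prove the main result.

\begin{proof}[of Theorem~\ref{thm:main}]
$(i)\Rightarrow(ii)$: For every tope $u$, also $\zero\circ(-u)=-u$ is a tope.

\noindent$(ii)\Rightarrow(iii)$: The diameter is $|E|$, and $-u$ is the only vertex at this distance from $u$.

\noindent$(iii)\Rightarrow(iv)$: In an even graph, $F$ is a permutation matrix.

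\noindent$(iv)\Rightarrow(i)$: Suppose that $F$ is invertible over a field $\mathbb{K}$ and that $\zero\notin\cL$. Consider the matrix $F_t$ over $\mathbb{K}[t]$ with entries $t^{\ecc(u)-d(u,v)}$. It arises from $V$ by setting all variables to $t^{-1}$ and multiplying each row by a power of $t$. So each of its cofactors is a power of $t$ times the corresponding specialized cofactor of $V$. By Proposition~\ref{prop:local}$(i)$, the adjugate of $F_t$ vanishes at every pair of topes without a common face. Setting $t=0$ shows that the same holds for the adjugate of $F$, and hence for $F^{-1}$.

Let $D$ be the diameter and choose a tope $u$ with $\ecc(u)=D$. Since
\[
\sum_{v\in T}F(u,v)\,F^{-1}(v,u)=1,
\]
some tope $v$ at distance $D$ from $u$ lies in a common face $T_X$ with $u$. Then $S(u,v)\subseteq z(X)$, so $|z(X)|\geq D$. For an arbitrary tope $w$, the vector $X\circ(-w)$ is a tope by (FS), and therefore
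\[
D\geq d(w,X\circ(-w))=|z(X)|+|S(X,w)|.
\]
It follows that $S(X,w)=\emptyset$, that is, $X\leq w$ for every tope $w$. Since no coordinate is constant on $T$, we get $X=\zero$, a contradiction.\qed
\end{proof}

We spell out three special cases. The second one extends Mulder's theorem on median graphs.

\begin{corollary}\label{cor:examples}
Let $G$ be even or, more generally, have an invertible farthest-vertex matrix.
\begin{itemize}
\item[(i)] If $G$ is the graph of regions into which finitely many hyperplanes, all meeting an open convex set $K\subseteq\mathbb{R}^n$, divide $K$, then the hyperplanes have a common point in $K$.
\item[(ii)] If $G$ is the graph of a lopsided set, then $G$ is a hypercube.
\item[(iii)] If $G$ is the linear extension graph of a poset $P$, then $P$ is a linear sum of antichains.
\end{itemize}
\end{corollary}
\begin{proof}
In $(i)$, the sign vectors of the points of $K$ form a simple COM with tope graph $G$, see~\cite{BCK18}, and by Theorem~\ref{thm:main} one of them is $\zero$. In $(ii)$, $G$ is the tope graph of a simple COM all of whose faces are hypercubes~\cite{BCK18}, and $G$ is the face of $\zero$. For $(iii)$, apply $(i)$ to the cone $\{p\in\mathbb{R}^P\mid p_a<p_b\text{ whenever }a<b\}$ and the hyperplanes $p_a=p_b$ for incomparable $a,b$. Their common point $p$ satisfies $p_a<p_b$ if and only if $a<b$.\qed
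\end{proof}

\section{Substituting the Desargues graph}\label{sec:desargues}
Let $T\subseteq\{+,-\}^E$ be an arbitrary partial cube and let $O\subseteq E$. Define the \emph{signed distance}
\[
\delta_O(u,v)=|S(u,v)\cap O|-|S(u,v)\setminus O|.
\]
We say that $T$ is \emph{$O$-even} if for every $u\in T$ there is exactly one $\bar u\in T$ for which $\delta_O(u,\bar u)$ is the maximum of $\delta_O$ on $T\times T$. So $E$-even means even. In this section we realize signed distances by ordinary distances in a larger partial cube.

Identify $\{+,-\}^{\mathbb{Z}_5}$ with the subsets of $\mathbb{Z}_5$, so that negation is complementation. The subsets of size $2$ or $3$ form the \emph{Desargues graph} $\cD$. Let $\cD^+$ consist of the sets $\{i,i+1\}$ and their complements, and let $\cD^-$ consist of the sets $\{i,i+2\}$ and their complements. These are the two $10$-cycles in the usual description of $\cD$ as the generalized Petersen graph $G(10,3)$.

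\begin{lemma}\label{lem:desargues}
\begin{itemize}
\item[(i)] The translations of $\mathbb{Z}_5$ and complementation generate a group that preserves each of $\cD^+$ and $\cD^-$ and is transitive on each. Multiplication by $2$ exchanges $\cD^+$ and $\cD^-$.
\item[(ii)] The sets $\cD$, $\cD^+$ and $\cD^-$ are isometric.
\item[(iii)] Every vertex of $\cD^+$ has exactly one neighbor in $\cD^-$, and vice versa.
\end{itemize}
\end{lemma}
\begin{proof}
Part $(i)$ is immediate. For $(ii)$, let $a,b\in\cD$ be distinct. If $|a|=2$ we can add an element of $b\setminus a$ to $a$, and if $|a|=3$ we can remove an element of $a\setminus b$. So $\cD$ is isometric. Starting from $\{0,1\}$, the cycle $\cD^+$ has the labels $2,0,3,1,4,2,0,3,1,4$. Any five cyclically consecutive labels are distinct, so $\cD^+$ is isometric, and by $(i)$ so is $\cD^-$. By $(i)$ it suffices to check $(iii)$ for $\{0,1\}$. Its neighbors are $\{0,1,2\},\{4,0,1\}\in\cD^+$ and $\{0,1,3\}\in\cD^-$.\qed
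\end{proof}

As in the block composition of Boolean functions, we now replace every coordinate outside $O$ by a block of five coordinates:
\[
T[O]=\bigl\{\bigl(u|_O,(y_e)_{e\in E\setminus O}\bigr)\bigm| u\in T,\ y_e\in\cD^{u_e}\text{ for all }e\in E\setminus O\bigr\}.
\]
Such a vertex $y$ determines $u$, and we say that $y$ \emph{lies over} $u$.

\begin{proposition}\label{prop:substitution}
\begin{itemize}
\item[(i)] $T[O]$ is a partial cube of isometric dimension $|O|+5|E\setminus O|$.
\item[(ii)] Let $y$ lie over $u$ and let $v\in T$. Among the vertices over $v$, exactly one is farthest from $y$, and its distance from $y$ is $5|E\setminus O|+\delta_O(u,v)$.
\item[(iii)] $T[O]$ is even if and only if $T$ is $O$-even.
\item[(iv)] $T[O]$ is antipodal if and only if $u^O\in T$ for all $u\in T$.
\end{itemize}
\end{proposition}
\begin{proof}
For $(i)$, let $y\neq y'$ lie over $u$ and $v$, respectively. We find a neighbor of $y$ in $T[O]$ that is closer to $y'$. If $u=v$, choose a block with $y_e\neq y'_e$ and move $y_e$ one step towards $y'_e$ inside $\cD^{u_e}$. If $u\neq v$, choose $e\in S(u,v)$ with $u^e\in T$. For $e\in O$, reverse coordinate $e$. For $e\notin O$, move $y_e$ one step towards $y'_e$ inside $\cD$. The result lies over $u$ or over $u^e$, so it belongs to $T[O]$. Clearly no coordinate is constant on $T[O]$.

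For $(ii)$, the blocks of a vertex $y'$ over $v$ can be chosen independently. If $u_e=v_e$, then the unique best choice is $y'_e=-y_e$, which contributes $5$. If $u_e\neq v_e$, then $-y_e\notin\cD^{v_e}$. The unique best choice is then the neighbor of $-y_e$ in $\cD^{v_e}$, which contributes $4$. The coordinates in $O$ contribute $|S(u,v)\cap O|$.

Part $(iii)$ follows from $(ii)$. Part $(iv)$ follows from Observation~\ref{obs:antipodal}, because negation preserves $\cD^+$ and $\cD^-$.\qed
\end{proof}

If $u^O\in T$, then $u^O$ is the unique maximizer of $\delta_O(u,\cdot)$. So parts $(iii)$ and $(iv)$ give the following reformulation, whose case $O=E$ is the original question.

\begin{corollary}\label{cor:equivalent}
Question~\ref{q:FH} has a positive answer if and only if, for every $O$, every $O$-even partial cube satisfies $\bar u=u^O$ for all its vertices $u$.
\end{corollary}

The construction also shows that two slight weakenings of evenness do not force antipodality.

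\begin{theorem}\label{thm:examples}
\begin{itemize}
\item[(i)] There is a non-antipodal partial cube on $40$ vertices in which every vertex has a diametral vertex and whose farthest-vertex matrix is invertible over every field.
\item[(ii)] For every $k\geq2$ there is a vertex-transitive partial cube of isometric dimension $6k$ and diameter $5k+1$ in which every vertex has exactly $k$ diametral vertices.
\end{itemize}
\end{theorem}
\begin{proof}
For $(i)$, let $T$ be the path $u_0u_1u_2u_3$ with labels $1,2,3$, and let $O=\{1,3\}$. The maximum of $\delta_O$ is $1$, and it is attained exactly at the pairs $u_0u_1$, $u_0u_3$ and $u_2u_3$. These pairs form a path through all four vertices. By Proposition~\ref{prop:substitution}$(ii)$, the diametral pairs of $T[O]$ form ten disjoint paths with four vertices each. The matrix $F$ is the adjacency matrix of this union of paths, so $\det F=1$. Since $T[O]$ has diameter $6$ and isometric dimension $7$, it is not antipodal.

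For $(ii)$, let $T$ be the cycle with vertices $u_j$, $j\in\mathbb{Z}_{4k}$, in which the edge $u_{j-1}u_j$ has the label $j\bmod 2k$. Let $O$ be the set of odd labels. Walk from a vertex $u$ to $-u$. The successive values of $\delta_O(u,\cdot)$ are $1,0,\ldots,1,0$ in one direction and $-1,0,\ldots,-1,0$ in the other. So the maximum is $1$, and it is attained $k$ times. Proposition~\ref{prop:substitution} now gives the dimension, the diameter and the number of diametral vertices of $T[O]$.

It remains to prove vertex-transitivity. By Lemma~\ref{lem:desargues}$(i)$, automorphisms acting inside the blocks are transitive on the vertices over any fixed $u_a$. The reflection $u_j\mapsto u_{2a+1-j}$ maps $u_a$ to $u_{a+1}$ and sends the label $j$ to $2a+2-j$. It is therefore given by a permutation of the coordinates that preserves $O$, together with some sign changes. We lift it to $T[O]$ by permuting coordinates and blocks in the same way, and by performing each sign change outside $O$ as multiplication by $2$ in the corresponding block. These lifts connect the vertices over $u_a$ with those over $u_{a+1}$, for every $a$.\qed
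\end{proof}

In the graphs of part $(ii)$, the two sides of every coordinate are exchanged by a lifted reflection or by the complementation of a block. So the counterexamples to the problem of Klav\v{z}ar and Kov\v{s}e, first found in~\cite{HXX26}, can be chosen vertex-transitive.

\section{Signed distances in tope graphs}\label{sec:signed}
Both examples above start from tope graphs of COMs, namely a path and a cycle. One might hope that a better choice of COM removes the ties and gives a counterexample to Question~\ref{q:FH}. The following extension of the implication $(iii)\Rightarrow(ii)$ of Theorem~\ref{thm:main} rules this out.

\begin{theorem}\label{thm:signed}
Let $T$ be the tope set of a simple COM $\cL$ on $E$, and let $O\subseteq E$. If $T$ is $O$-even, then $\bar u=u^O$ for all $u\in T$.
\end{theorem}
\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being trivial. Put $\sigma=|O|-|E\setminus O|$. If $\zero\in\cL$, then $T=-T$ and
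\[
\delta_{E\setminus O}(u,-v)=\delta_O(u,v)-\sigma.
\]
Hence $T$ is also $(E\setminus O)$-even, with $-\bar u$ in place of $\bar u$, and the statements for $O$ and $E\setminus O$ are equivalent. So we may assume that $\sigma\leq0$ whenever $\zero\in\cL$.

Write $\delta=\delta_O$ and let $m$ be the maximum of $\delta$. Since $\delta$ is symmetric, $u\mapsto\bar u$ is an involution. Let $\Pi$ be its permutation matrix, and put $A_u=S(u,\bar u)$.

\medskip\noindent\emph{Claim 1. For every tope $u$, some proper face contains both $u$ and $\bar u$.}

Let $V_q$ be the real matrix obtained from $V$ by setting $x_e=q$ for $e\in O$ and $x_e=q^{-1}$ otherwise. Its entries are $q^{\delta(u,v)}$, so $q^{-m}V_q\to\Pi$ as $q\to\infty$. Thus $V_q$ is invertible for large $q$, and $q^mV_q^{-1}\to\Pi$. In particular $q^mV_q^{-1}(u,\bar u)\to1$. Suppose that no proper face contains $u$ and $\bar u$. If $\zero\notin\cL$, then Proposition~\ref{prop:local} gives $V_q^{-1}(u,\bar u)=0$, a contradiction. If $\zero\in\cL$, it gives
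\[
q^mV_q^{-1}(u,\bar u)=\gamma\,q^{\sigma}\cdot q^mV_q^{-1}(u,-\bar u).
\]
The right-hand side tends to $0$, because $\sigma\leq0$ and $\Pi(u,-\bar u)=0$. This is again a contradiction.

\medskip\noindent\emph{Claim 2. If $T_X$ is a proper face and $w\in T_X$, then $A_w\cap z(X)=O\cap z(X)$.}

Define $g\colon T_X\to T_X$ by $g(w)=X\circ\bar w$. By Observation~\ref{obs:face}$(ii)$ we have $\delta(\bar w,v)=\delta(\bar w,g(w))+\delta(g(w),v)$ for all $v\in T_X$. So $w$ is the unique maximizer of $\delta(g(w),\cdot)$ on $T_X$. Hence $g$ is injective, and thus bijective. For $v\in T_X$ let $\mu(v)$ be the maximum of $\delta(v,\cdot)$ on $T_X$. It is attained only at $g^{-1}(v)$. For adjacent $v,v'\in T_X$ we therefore have
\[
\mu(v')>\delta(v',g^{-1}(v))\geq\mu(v)-1,
\]
so $\mu(v')\geq\mu(v)$. Since $T_X$ is connected, $\mu$ is constant. Thus $T_X$, viewed as a tope set on $z(X)\subsetneq E$, is $(O\cap z(X))$-even. By induction $g(w)=w^{O\cap z(X)}$. As $g(w)$ agrees with $\bar w$ on $z(X)$, the claim follows.

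\medskip
For every tope $u$ choose a covector $X^{(u)}\neq\zero$ whose face contains $u$ and $\bar u$. Then $A_u\subseteq z(X^{(u)})$, so Claim~2 gives $A_u=O\cap z(X^{(u)})$. In particular $A_u\subseteq O$ and $|A_u|=m$. We show that $A_u=A_v$ for every edge $\{u,v\}$. Let $e$ be its label.

First let $e\in O$. Then $e\in A_u$, since otherwise $\delta(\bar u,v)=m+1$. So $v$ lies in the face of $X^{(u)}$, and Claim~2 gives $A_u\subseteq A_v$. Both sets have size $m$, so they are equal.

Now let $e\notin O$ and suppose that $A_u\neq A_v$. Take a shortest path from $\bar u$ to $\bar v$. Its labels are $e$ and the elements of the symmetric difference of $A_u$ and $A_v$, which all lie in $O$. Let the edge labeled $e$ lead from $w$ to $w^e$. By the first case, $A_w=A_{\bar u}=A_u$, all labels before $e$ belong to $A_u$, and all labels after $e$ belong to $A_v$. Since $A_v\setminus A_u\neq\emptyset$, the edge labeled $e$ is not the last one. The next edge has a label $f\in A_v\setminus A_u$ and leads to the tope $w'=w^{\{e,f\}}$. Then $S(\bar w,w')=A_u\cup\{e,f\}$, so $\delta(\bar w,w')=m$. As $w'\neq w$, this contradicts $O$-evenness.

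Hence $A_u$ is the same subset of $O$ for all $u$. Every $e\in O$ labels some edge, so by the first case it belongs to this subset. Thus $A_u=O$ for all $u$.\qed
\end{proof}

With Proposition~\ref{prop:substitution} we obtain a positive answer to Question~\ref{q:FH} on a class that, by Theorems~\ref{thm:main} and~\ref{thm:examples}$(i)$, properly contains the tope graphs of COMs.

\begin{corollary}\label{cor:substituted}
Let $T$ be the tope set of a simple COM on $E$, and let $O\subseteq E$. If $T[O]$ is even, then it is antipodal.
\end{corollary}

\section{Conclusions}\label{sec:conclusions}
We answered the question of Fukuda and Handa for tope graphs of COMs and for their Desargues substitutions. Theorem~\ref{thm:examples}$(i)$ marks a limit of the method: a proof for all partial cubes would have to use more than the invertibility of the farthest-vertex matrix. Two questions are left open.

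\begin{itemize}
\item Is there an $O$-even partial cube with a vertex $u$ such that $\bar u\neq u^O$? By Corollary~\ref{cor:equivalent}, such a graph exists if and only if Question~\ref{q:FH} has a negative answer. It may have up to five times fewer coordinates than the counterexample it produces, which makes this form better suited to a computer search.
\item If every tope of a simple COM has at least one diametral tope, is the COM an oriented matroid? By Theorem~\ref{thm:examples}$(ii)$, the corresponding statement for partial cubes fails even for vertex-transitive graphs.
\end{itemize}

\end{document}
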